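# Constant-Depth Lower Bounds for Larger Cliques and Hypercliques

Claude

*Autonomous unpublished manuscript*

## Abstract

Exhaustive search finds an $\ell$-vertex hyperclique in an $r$-uniform hypergraph on $m$ vertices with about $\binom m\ell$ gates. Chukhin (2026) proved that depth-$h$ circuits need $m^{\Omega(\ell)}$ gates when $\ell\le m^{1/h-\varepsilon}$, and for graphs when $\ell\le m^{1/(h-1)-\varepsilon}$. He asked whether the range for graphs can be enlarged.

We prove the bound $m^{\Omega(\ell)}$ for $\ell$ up to $m^{r/(r+h-2)-\varepsilon}$. For graphs this is $m^{2/h-\varepsilon}$, which answers the question. At the end of the range the bound is $2^{\Omega(m^{r/(r+h-2)})}$. We also show that the range is within one layer of a barrier. Extending it polynomially past $m^{r/(r+h-3)}$ would improve the exponent in the best known constant-depth lower bound for a problem in NP.

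Finally, for every $h$ and $\varepsilon$ and all large $r$, we prove the nearly optimal bound $\binom m\ell^{1-\varepsilon}$ for $\ell$ up to $m^{1-\varepsilon}$.

## 1 Introduction

Several hypotheses of fine-grained complexity were recently refuted. One of them asserted that exhaustive search is essentially the fastest way to find a hyperclique; see, for example, Fischer [Fis26]. This adds interest to the models of computation in which such statements can be proved. We study one of these models, circuits of constant depth, when the hyperclique is polynomially large.

### 1.1 Cliques and Hypercliques in Constant Depth

The function $\ell\text{-Clique}^r_m$ has an input bit for each $r$-subset of $[m]$, saying whether that subset is an edge. It accepts if some $\ell$ vertices form a *hyperclique*, meaning that all their $r$-subsets are edges. The case $r=2$ is the clique problem, written $k\text{-Clique}_n$. A *depth-$h$ circuit* consists of AND and OR gates of unbounded fan-in over literals and constants, with at most $h$ gates on each path.

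**Small cliques.** Beame [Bea90] obtained the bound $n^{\Omega_h(k)}$ for $k\le\log n$. For constant $k$, Rossman [Ros08] obtained the depth-independent exponent $k/4$. Amano [Ama10] treated hypercliques of constant size, with exponent $\ell(1-O(\log r/r))$.

**Cliques of polynomial size.** Chukhin [Chu26] proved that $m^{\Omega(\ell)}$ gates are needed for all large $\ell\le m^{1/h-\varepsilon}$. For growing $\ell=m^{o(1)}$, his bound is $m^{(c_r-o(1))\ell}$, where $c_r=(1-1/r)r^{-1/(r-1)}<1$. For graphs he reached $k\le n^{1/(h-1)-\varepsilon}$. His Question 9.1 asks whether, for $h\ge3$, the bound $n^{\Omega(k)}$ holds up to $k=n^{1/(h-1)}$, and whether it holds up to $n^\delta$ for some $\delta>1/(h-1)$.

### 1.2 Our Results

Our main theorem enlarges the range for every uniformity.

**Theorem 1.1.** *For all $h,r\ge2$ there are constants $c=c(r)>0$ and $A=A(h,r)$ with the following property. Put*
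$$\Lambda=\frac{m}{\ell^{\,1+(h-2)/r}}.$$
*If $\ell\ge A$ and $\Lambda\ge A$, then every depth-$h$ circuit for $\ell\text{-Clique}^r_m$ has at least $\Lambda^{c\ell}$ gates.*

**Corollary 1.2.** *Fix $h,r\ge2$ and $\varepsilon>0$. For sufficiently large $m$ and $n$, depth-$h$ circuits need*

1. *$m^{c\varepsilon\ell}$ gates for $\ell\text{-Clique}^r_m$, whenever $A\le\ell\le m^{r/(r+h-2)-\varepsilon}$;*
2. *$n^{\Omega(k)}$ gates for $k\text{-Clique}_n$, whenever $3\le k\le n^{2/h-\varepsilon}$;*
3. *$2^{\Omega(\min\{\ell,\;m^{r/(r+h-2)}\})}$ gates for $\ell\text{-Clique}^r_m$, whenever $A\le\ell\le m/2$.*

Since $2/h>1/(h-1)$ for $h\ge3$, both parts of Chukhin's question have a positive answer. In depth three, the range for graphs grows from $n^{1/2-\varepsilon}$ to $n^{2/3-\varepsilon}$, and detecting a clique on $n/2$ vertices takes $2^{\Omega(n^{2/3})}$ gates.

In a shorter polynomial range, we also improve the constant in the exponent.

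**Theorem 1.3.** *Let $h,r\ge2$ and $\eta>0$. Put $u=\max\{1,\lfloor r/4\rfloor\}$. Put $\sigma=1$ if $r\ge4$, and $\sigma=1/2$ otherwise. For all sufficiently large $\ell$ and all $m\ge\ell$, every depth-$h$ circuit for $\ell\text{-Clique}^r_m$ has at least*
$$\left(\frac{m}{\ell^{\,1+(h-2)/u}}\right)^{\sigma\ell}m^{-\eta\ell}$$
*gates.*

For growing $\ell=m^{o(1)}$, this replaces $c_r$ by the optimal constant $1$ when $r\ge4$. It replaces $c_2=1/4$ and $c_3\approx0.385$ by $1/2$. For large $r$, it shows that exhaustive search is nearly optimal for hypercliques of almost any polynomial size.

**Corollary 1.4.** *Fix $h\ge2$, $0<\varepsilon<1$ and $r\ge20h/\varepsilon^2$. For all sufficiently large $\ell\le m^{1-\varepsilon}$, every depth-$h$ circuit for $\ell\text{-Clique}^r_m$ has at least $\binom m\ell^{1-\varepsilon}$ gates.*

**A barrier to a larger range.** Ideally, the bound $m^{\Omega(\ell)}$ would hold up to $\ell=m^{1-\varepsilon}$ for every $h$ and $r$. We do not prove this. Our last theorem shows that, for $h\ge4$, a proof would require a major advance.

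The best known depth-$d$ lower bounds for explicit functions of $N$ bits have the form $2^{N^{1/(d-1)+o(1)}}$, even when the output gate must be an OR; see [LZ26] and the account in [Chu26]. In *$r$-Hitting Set*, the input is a number $k$ and a list of sets of size at most $r$. The task is to decide whether some set of at most $k$ elements meets them all.

**Theorem 1.5.** *Let $r\ge2$ and $h\ge4$. Suppose that $r$-Hitting Set on $N$-bit inputs has depth-$(h-1)$ circuits with an OR output gate and $2^{N^{1/(h-2)+o(1)}}$ gates. Then, for every $\ell$, the function $\ell\text{-Clique}^r_m$ has depth-$h$ circuits with at most $2^{m^{r/(r+h-3)+o(1)}}$ gates.*

So we reach the exponent $r/(r+h-2)$, and passing $r/(r+h-3)$ would give a polynomial improvement in the exponent of the known lower bounds. For graphs, a barrier at this point was observed in [Chu26] by counting input bits. For $r\ge3$, counting input bits gives only $r/(h-1)$, which is larger.

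**Organization.** Section 2 outlines the proofs, and Section 3 collects standard tools. Section 4 proves a general lower-bound criterion. Sections 5, 6 and 7 prove Theorems 1.1, 1.3 and 1.5, respectively. Section 8 lists open problems.

## 2 Overview of Our Techniques

We use the planting method of [Ros08, LRR17] in the Fourier-analytic form of [Chu26]. Four ingredients come from [Chu26]:

- tracing a monomial through the circuit;
- bounding its probability with Tal's theorem;
- using differences of prefixes to count gates instead of wires;
- saving a layer by finding both an AND and an OR among the restrictions of the target function.

What changes is the object that we plant.

### 2.1 Planting in Tables

Let a depth-$h$ circuit have about $2^\ell$ gates. Below the output, its gates have approximate degree about $\ell^{h-1}$. In [Chu26], this degree has to be smaller than the number of vertices, because only the positions of the planted vertices are hidden from the circuit.

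We divide the vertices into $\ell$ parts, and use $r$ parts at a time to address a table with about $(m/\ell)^r$ cells. A hyperclique selects one cell in each of $\Theta(\ell)$ tables. Now the degree only has to be smaller than the number of cells. The resulting condition $\ell^{h-1}\ll\ell(m/\ell)^r$ is the range of Theorem 1.1.

The remaining edges are fixed, and they tie the tables together. The selected addresses must form a walk on an expander, and half of the selected values must agree with a word of a linear code. Walks are few enough that random tables have no solution, yet a random walk rarely stays inside a small set of cells. The code makes every small set of planted values uniform. The threshold of one half supplies both the AND and the OR restriction.

Planted values with limited independence also appear in Lin's lower bounds for $k$-XOR and $k$-SUM [Lin26]. Those bounds are $n^{k/(100h)}$, for $k\le n^{1/(7h)}$.

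### 2.2 From Zero Sums to the Optimal Exponent

For Theorem 1.3 with $r\ge4$, the tables assign weights to pairs, and the planted weights sum to zero within each of many small clusters. A cluster looks random until all its pairs have been planted. We can therefore trace a monomial until it touches almost the whole solution. The squaring trick of [ALW14, ABDN18] expresses the zero sums by hyperedges.

### 2.3 Sparsifying in One Layer

For Theorem 1.5, we guess about $t$ bits and replace the non-edges by about $t(m/t)^r$ forbidden sets. This is in the spirit of the sparsification lemma [IPZ01], and the argument uses the hard-core model as in the container lemmas of Campos and Samotij [CS24]. The additional point is that one layer of gates suffices to compute the forbidden sets.

## 3 Preliminaries

Logarithms are binary. We assume that every gate has a path to the output and that no gate reads the same node twice.

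### 3.1 Prefixes and Monomials

Order the children of each gate. The $i$th *prefix* of the gate applies its operation to the first $i$ children. The zeroth prefix is constant.

We identify subsets of a finite set $J$ with points of $\{0,1\}^J$. A set $E$ is a *monomial* of $f:\{0,1\}^J\to\mathbb R$ if its coefficient in the multilinear polynomial of $f$ is nonzero. This coefficient equals
$$\sum_{Z\subseteq E}(-1)^{|E\setminus Z|}f(Z).\tag{1}$$
We have $f\wedge g=fg$ and $f\vee g=f+g-fg$. Hence each monomial of $f\wedge g$ or $f\vee g$ is a monomial of $f$, a monomial of $g$, or a union of one of each.

### 3.2 Fourier Tails

Let $X$ and $\Omega$ be finite sets, and let $w\in\Omega^X$ be uniform. Every $g:\Omega^X\to\mathbb R$ has a unique decomposition $g=\sum_{S\subseteq X}g_S$, in which $g_S$ depends only on the coordinates in $S$ and has mean zero in each of them [O'D14, Section 8.3]. Put $W_g(S)=\mathbb E[g_S^2]$. Then $\sum_SW_g(S)=\mathbb E[g^2]$.

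Let $w'$ be an independent copy of $w$, and let $w^Z$ agree with $w'$ on $Z$ and with $w$ elsewhere. The random variables $g_S(w^Z)$, indexed by pairs $Z\subseteq S$, are orthogonal. Indeed, among any two of them, one has mean zero in a coordinate of $(w,w')$ that the other does not involve. Consequently, for every $U\subseteq X$,
$$\mathbb E\Big[\Big(\sum_{Z\subseteq U}(-1)^{|U\setminus Z|}g(w^Z)\Big)^2\Big]=2^{|U|}\sum_{S\supseteq U}W_g(S),\tag{2}$$
since the components with $S\not\supseteq U$ cancel in the alternating sum.

**Theorem 3.1 ([Tal17]).** *For every $d\ge1$ there is a constant $B_d$ such that the following holds. If $f:\{0,1\}^X\to\{0,1\}$ has a depth-$d$ circuit with at most $2^s$ gates, where $s\ge1$, then for every $D\ge0$,*
$$\sum_{|U|\ge D}\widehat f(U)^2\le2\cdot2^{-D/(B_ds^{d-1})}.$$

A *$\chi$-colored circuit* on $\Omega^X$ comes with a coloring of $X$ by $\chi$ colors. Its inputs are arbitrary Boolean functions, each depending on at most one coordinate of each color. We extend Theorem 3.1 to such circuits by the two-sample argument of [BOW08], which is also used in [Chu26].

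**Lemma 3.2.** *If $g$ has a $\chi$-colored depth-$d$ circuit with at most $2^s$ gates, where $s\ge1$, then*
$$\sum_{|S|\ge D}W_g(S)\le4\chi\cdot2^{-D/(2\chi B_ds^{d-1})}.$$

*Proof.* First let $\chi=1$. Fix $w,w'$ and put $f(Z)=g(w^Z)$. As a function of $Z$, every input of the circuit is a literal or a constant, so Theorem 3.1 applies to $f$. Moreover,
$$\widehat f(U)=\sum_{S\supseteq U}2^{-|S|}\sum_{Z\subseteq S}(-1)^{|Z\cap U|}g_S(w^Z).$$
By orthogonality, $\mathbb E[\widehat f(U)^2]=\sum_{S\supseteq U}2^{-|S|}W_g(S)$. If $|S|\ge D$, then at least half of the subsets of $S$ have size at least $D/2$. Thus
$$\sum_{|S|\ge D}W_g(S)\le2\,\mathbb E\sum_{|U|\ge D/2}\widehat f(U)^2,$$
which gives the claim.

In general, a set of size at least $D$ has at least $D/\chi$ elements in some color class $Y$. Fix the coordinates outside $Y$ at random. The restricted function has a $1$-colored circuit, and its expected weight on $T\subseteq Y$ is $\sum_{S:\,S\cap Y=T}W_g(S)$. Apply the first case with $D/\chi$ in place of $D$, and sum over the classes. ∎

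### 3.3 Expanders

There is an absolute constant $d_0$ such that, for all positive integers $n$ and $\tau$, some $d_0^\tau$-regular undirected multigraph on $n$ vertices is a *$2^{-\tau}$-expander* [HLW06]. Here a $\lambda$-expander is a graph whose transition matrix $P$ has norm at most $\lambda$ on the vectors of sum zero. Powers and tensor powers of a $\lambda$-expander are $\lambda$-expanders.

Let $U,V$ be vertex sets of densities $\alpha,\alpha'$, and let $\Pi_U,\Pi_V$ be the corresponding coordinate projections. Writing $P$ as the averaging matrix plus an error of norm at most $\lambda$ gives
$$\|\Pi_UP\Pi_V\|\le\sqrt{\alpha\alpha'}+\lambda.\tag{3}$$
It also gives $\alpha\alpha'\le\lambda^2$ whenever no edge joins $U$ to $V$.

### 3.4 Constraints and Hypercliques

The *scope* of a constraint is the nonempty set of variables that it involves.

**Lemma 3.3.** *Consider a constraint system with at most $\ell-r$ variables, each taking at most $m/\ell$ values, and with scopes of size at most $r$. There is an $r$-uniform hypergraph on $m$ vertices that has an $\ell$-hyperclique if and only if the system is satisfiable. Each edge bit is either a constant or the truth value, at one fixed assignment, of the conjunction of the constraints with one fixed scope.*

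*Proof.* Add dummy variables with one value each until there are $\ell$ variables. Extend each scope of size $j$ by the first $r-j$ dummies. Distinct scopes remain distinct.

Create a vertex for every pair consisting of a variable and one of its values, and leave the other vertices isolated. An $r$-set is an edge if it assigns values to $r$ different variables and satisfies all constraints whose extended scope is that set of variables. The $\ell$-hypercliques are then exactly the satisfying assignments. ∎

We will need to require that at least a given number of $K$ bits equal one, where each bit is determined by a single variable. This condition has a fan-in-two circuit with $O(K)$ gates. Give each gate a four-valued variable that records its two inputs. Constraints on at most two variables then check the wires and the output. We call this a *threshold gadget*.

## 4 Planting in Tables and Tracing a Monomial

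Let $X$ be a set of *cells*, divided into $L$ *tables* indexed by a set $J$. An input $w\in\Omega^X$ puts a value in each cell.

A *planting* consists of three independent random objects:

- a uniform $w\in\Omega^X$;
- a sequence $a=(a_j)_{j\in J}$, where $a_j$ is a cell of table $j$;
- a sequence $b\in\Omega^J$.

For $Z\subseteq J$, let $w[Z]$ be obtained from $w$ by writing $b_j$ into the cell $a_j$ for all $j\in Z$. Every function $g$ on $\Omega^X$ gives a random function $g^*(Z)=g(w[Z])$ on $\{0,1\}^J$. For $E\subseteq J$, put
$$a(E)=\{a_j:j\in E\},\qquad\beta(E)=|\Omega|^{|E|}\max_y\Pr[b_E=y].$$
An event determined by $(w,a,b_E)$ is at most $\beta(E)$ times as likely as it would be if $b_E$ were uniform.

Fix a nonempty family of *small* subsets of $J$, closed under taking subsets. The other subsets are *large*. A large set is *critical* if it is a union of two small sets.

### 4.1 Tracing a Monomial

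For $y\in\{0,1\}$, call $E$ *$y$-isolating* for a Boolean function $f$ on $\{0,1\}^J$ if $f$ takes the value $y$ exactly once on some subcube whose set of free coordinates is $E$. We use two examples:

- A minimal set $E$ with $f(E)=1$ is $1$-isolating.
- The complement of a maximal set $Z$ with $f(Z)=0$ is $0$-isolating.

**Lemma 4.1.** *Let a circuit compute $F$, and fix an outcome of the planting. Suppose that $g^*$ has only small monomials for every input $g$ of the circuit. Suppose also that $F^*$ has a large $0$-isolating set and a large $1$-isolating set. Then some nonoutput gate has a prefix $f$ such that $f^*$ has a critical monomial.*

*Proof.* Let $E$ be a large isolating set. By (1), the restriction of $F^*$ to the corresponding subcube has coefficient $\pm1$ at $E$. Any function that agrees with $F^*$ on this subcube therefore has a monomial containing $E$, and this monomial is large. In particular, the output of the circuit is a gate.

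If the output is an OR, use the $1$-isolating subcube. All children of the output vanish where $F^*$ does, and one child equals $1$ at the remaining point. That child agrees with $F^*$ on the subcube. If the output is an AND, argue dually with the $0$-isolating subcube. In both cases some child has a large monomial, so it is a nonoutput gate.

List the nonoutput gates in topological order, and the prefixes of each by length. Take the first prefix with a large monomial. It combines the preceding prefix with a child, and both of these have only small monomials. Its large monomial is thus a union of two small sets. ∎

### 4.2 The Union Bound

**Lemma 4.2.** *For all $h\ge2$ and $\chi\ge1$ there is a constant $B$ with the following property. Let $s\ge L\ge1$ and $\delta>0$, put $D=Bs^{h-1}$, and let $F:\Omega^X\to\{0,1\}$. Suppose that*

1. *every set of at most $\chi$ tables is small;*
2. *with probability at least $1/2$, the function $F^*$ has a large $0$-isolating set and a large $1$-isolating set;*
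3. *every critical $E$ satisfies $\beta(E)\le2^s$, and satisfies $\beta(E)\Pr[a(E)\subseteq S]\le\delta$ for every set $S$ of at most $D$ cells.*

*Then every $\chi$-colored depth-$h$ circuit for $F$ with at most $2^s$ inputs has at least $\min\{2^s,\,4^{-L-1}/\delta\}$ gates.*

*Proof.* Suppose the circuit has $G\le2^s$ gates. Fix a critical set $E$ and a nonoutput gate with prefixes $f_0,\dots,f_t$. Then $t\le2^{s+1}$, and each prefix has a $\chi$-colored circuit of depth $h-1$ with at most $2^s$ gates.

Put $g_i=f_i-f_{i-1}$. On any input, the sequence of prefixes changes at most once. Hence
$$\sum_i\sum_SW_{g_i}(S)=\sum_i\mathbb E[g_i^2]\le1.\tag{4}$$

The set $E$ is nonempty and $f_0$ is constant. So if $E$ is a monomial of some $f_i^*$, it is a monomial of some $g_i^*$. Its coefficient there is a nonzero integer, and by (1) that coefficient is determined by $(w,a,b_E)$. Replace $b_E$ by a uniform sequence, condition on $a$, and apply Markov's inequality and (2). This gives
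$$\Pr[E\text{ is a monomial of some }f_i^*]\le2^L\beta(E)\sum_i\sum_SW_{g_i}(S)\Pr[a(E)\subseteq S].$$

By (4) and the third hypothesis, the sets with $|S|\le D$ contribute at most $2^L\delta$. For the other sets, use $W_{g_i}(S)\le2W_{f_i}(S)+2W_{f_{i-1}}(S)$ and Lemma 3.2. They contribute at most
$$2^L\cdot2^s\cdot4t\cdot4\chi\cdot2^{-Bs/(2\chi B_{h-1})}\le2^{-2s-2},$$
provided that $B$ is large enough in terms of $h$ and $\chi$.

Each input of the circuit reads at most $\chi$ tables, so all its monomials are small. Lemma 4.1 therefore applies with probability at least $1/2$. There are at most $G2^L\le2^{2s}$ choices of a gate and a critical set. Summing over them gives $1/2\le G4^L\delta+1/4$, as required. ∎

We will apply this lemma to a circuit for $\ell\text{-Clique}^r_m$ after substituting the edge bits of Lemma 3.3. The substitution keeps the gates and the depth. The resulting circuit has at most $2\binom mr+2\le m^r$ inputs.

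## 5 Larger Hypercliques at Every Fixed Depth

This section proves Theorem 1.1. We need a standard low-density code, as in [Gal62].

**Lemma 5.1.** *There is an absolute constant $0<\gamma<1/4$ such that the following holds for all large $L$, with $n=\lfloor L/8\rfloor$. There are $L$ vectors in $\mathbb F_2^n$, each of weight at most four, such that every subfamily of at most $2\gamma L$ of them is linearly independent.*

*Proof.* Let each vector be a sum of four independent random unit vectors. For $i$ given vectors to sum to zero, their $4i$ indices must split into equal pairs. There are at most $(4i)^{2i}$ pairings, so this has probability at most $(4i/n)^{2i}$. The probability of any dependence is at most
$$\sum_{1\le i\le2\gamma L}\Big(\frac{\mathrm eL}i\Big)^i\Big(\frac{4i}n\Big)^{2i}\le\sum_{i\ge1}\Big(\frac{32\mathrm e\gamma L^2}{n^2}\Big)^i,$$
which is less than one for small $\gamma$. ∎

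*Proof of Theorem 1.1.* Throughout, $A$ is sufficiently large in terms of $h$ and $r$.

**Parameters.** Let $C$ be a large constant depending only on $r$, and put
$$L=\lfloor\ell/C\rfloor,\qquad\kappa=3\lceil r\log d_0\rceil+15,\qquad\tau=\Big\lfloor\frac{\log\Lambda}{8\kappa}\Big\rfloor,\qquad s=\tau L.$$
Let $\Omega=\mathbb F_2^{\kappa\tau}$ and $q=\lfloor m/(2\ell|\Omega|^4)\rfloor$. Since $|\Omega|^4\le\Lambda^{1/2}$, we have $q\ge\Lambda^{1/2}\ell^{(h-2)/r}/4$. As $r\ge2$, this gives
$$q^r\ge\Lambda\ell^{h-2}/16.\tag{5}$$
We also have $m^r\le2^s$. Indeed, $\log m\le\log\Lambda+h\log\ell$, whereas $s$ is at least a constant times $\ell\log\Lambda$.

**The function.** There are $L$ tables, each with its cells addressed by $[q]^r$. Write $w_j(x)$ for the value at address $x$ of table $j$.

Put $\lambda=2^{-\tau}$, and fix a $d_0^\tau$-regular $\lambda$-expander on $[q]$. A *walk* is a sequence $a_1,\dots,a_L\in[q]^r$ in which each of the $r$ coordinates follows edges of this expander. There are at most $q^rd_0^{r\tau L}\le2^{(1+r\log d_0)s}$ walks.

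For $z\in\Omega^n$, where $n=\lfloor L/8\rfloor$, let $b_j(z)$ be the sum of the entries of $z$ on the support of the $j$th vector of Lemma 5.1. Define $F(w)=1$ if there are a walk $a$ and a seed $z\in\Omega^n$ such that
$$w_j(a_j)=b_j(z)\quad\text{for at least }L/2\text{ indices }j.$$
For uniform $w$, a union bound over walks, seeds and sets of indices gives
$$\Pr[F(w)=1]\le2^{(1+r\log d_0)s}\cdot2^{\kappa s/8}\cdot2^L\cdot2^{-\kappa s/2}\le2^{L-4s}\le8^{-L}.\tag{6}$$

**The reduction.** We express $F(w)=1$ as a constraint system. There is a variable for each entry of $z$. For each $j$, there are $r$ variables holding the coordinates of $a_j$. The first of these also holds a flag and copies of the at most four entries of $z$ that occur in $b_j(z)$. The constraints are as follows.

- Each copy equals the corresponding entry of $z$.
- Corresponding coordinates of $a_j$ and $a_{j+1}$ are adjacent in the expander.
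- If flag $j$ is set, then $w_j(a_j)$ equals the sum of the copies held with it.
- At least $L/2$ flags are set, as checked by a threshold gadget.

Each variable has at most $2q|\Omega|^4\le m/\ell$ values. There are $(r+O(1))L$ variables, which is at most $\ell-r$ by the choice of $C$.

A constraint of the third kind has as its scope the $r$ variables for $a_j$. All other constraints involve at most two variables and do not depend on $w$. So every edge bit of Lemma 3.3 depends on at most one cell. A circuit for $\ell\text{-Clique}^r_m$ thus gives a $1$-colored circuit for $F$ with at most $m^r\le2^s$ inputs.

**The planting.** Let $a$ be a random walk from a uniform start, with independent coordinates. Let $b_j=b_j(z)$ for a uniform seed $z$. Call a set of tables small if its size is at most $v=\lfloor\gamma L\rfloor$. The first hypothesis of Lemma 4.2 holds because $v\ge1$. By Lemma 5.1, $\beta(E)=1$ whenever $|E|\le2v$. This covers all small sets and all critical sets.

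In particular, $w[Z]$ is uniform for every small $Z$. By (6), with probability at least $1-4^{-L}$, the function $F^*$ vanishes on all small sets. On the other hand, $F^*(Z)=1$ whenever $|Z|\ge L/2$. On this event, a minimal set on which $F^*$ equals $1$ is large. The complement of a maximal set on which $F^*$ equals $0$ has more than $L/2$ elements, so it is large as well. This proves the second hypothesis.

**The planted cells are spread out.** Let $E$ be critical, and let $S$ be a set of at most $D=Bs^{h-1}$ cells. Call a table *heavy* if more than $\lambda q^r$ of its cells lie in $S$. By (5), the number of heavy tables is at most
$$\frac D{\lambda q^r}\le\frac{16B\tau^{h-1}2^\tau}{\Lambda}\,L\le\frac v2.$$
The last inequality uses $2^\tau\le\Lambda^{1/8}$ and $\Lambda\ge A$.

Hence $E$ contains tables $j_1<\dots<j_t$, with $t\ge v/2$, that are not heavy. Let $\Pi_i$ be the projection onto the addresses of table $j_i$ that lie in $S$. Let $P$ be the transition matrix of the walk on $[q]^r$, and let $\mathbf u$ be the positive constant unit vector. Then
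$$\Pr[a(E)\subseteq S]\le\mathbf u^{\mathsf T}\Pi_1P^{j_2-j_1}\Pi_2\cdots P^{j_t-j_{t-1}}\Pi_t\mathbf u\le\lambda(2\lambda)^{t-1}\le(2\lambda)^{v/2}.$$
Here we used $\|\Pi_i\mathbf u\|\le\sqrt\lambda$ at both ends and (3) in between. This is the usual estimate for expander walks [AKS87]. So the third hypothesis holds with $\delta=2^{-(\tau-1)v/2}$.

Both $\tau$ and $L$ are large. By Lemma 4.2, the number of gates is at least
$$\min\{2^{\tau L},\ 4^{-L-1}2^{(\tau-1)v/2}\}\ge2^{\gamma\tau L/4}\ge\Lambda^{c\ell},\qquad c=\frac\gamma{128\kappa C}.$$
The constant $c$ depends only on $r$. ∎

*Proof of Corollary 1.2.* In part 1 we have $\Lambda\ge m^\varepsilon$. Part 2 is the case $r=2$ of part 1 when $k\ge A$. The finitely many smaller $k$ are covered by [Chu26, Theorem 1.2], which gives $n^{\Omega(k)}$ gates for every fixed $k\ge3$.

For part 3, put $m'=\lfloor m/2\rfloor$ and $\ell'=\min\{\ell,\lfloor(m'/A)^{r/(r+h-2)}\rfloor\}$. We may assume $A\ge2$, so Theorem 1.1 gives the bound $2^{c\ell'}$ for $\ell'\text{-Clique}^r_{m'}$. This function is a restriction of $\ell\text{-Clique}^r_m$. To see this, add $\ell-\ell'$ new vertices, make every $r$-set that meets them an edge, and then pad with isolated vertices. ∎

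## 6 Sharper Exponents at Every Fixed Depth

*Proof of Theorem 1.3.* Put $\Gamma=m/\ell^{1+(h-2)/u}$. We may assume $\eta<1$ and $\Gamma\ge m^\eta$, since otherwise the claimed bound is at most one. Put
$$\xi=\eta/20,\qquad K=\lfloor(\ell-r)/u\rfloor,\qquad q=\lfloor m^{1-\xi}/\ell\rfloor,\qquad s=\ell\log m.$$
Constants below may depend on $h,r,\eta$. Both $\ell$ and $m$ are large in terms of them. In particular, $q\ge m^{1-2\xi}/\ell$.

**Clusters.** Call the elements of $[K]$ *rows*. Take a constant-degree $\lambda$-expander on $[K]$ with $\lambda^2\le\xi^3$. The *cluster* $Q_i$ consists of $i$ and its neighbors. For some constant $k$, each cluster has between $2$ and $k$ rows, and each row lies in at most $k$ clusters.

If $Q_i\subseteq V$, then $i$ has no neighbor outside $V$. Section 3.3 therefore gives
$$|V|\le(1-\xi)K\quad\Longrightarrow\quad|\{i:Q_i\subseteq V\}|\le\xi^2K.\tag{7}$$

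**The function.** Let $p$ be a large constant integer, and let $\Omega=\mathbb Z_p^d$. Here $d$ is least such that $M=p^d\ge m^{4u/\xi}$, so $M\le m^{5u/\xi}$.

An *assignment* $x$ gives each row a value in $[q]^u$. For every $i$ and every $e\subseteq Q_i$ of size $2\sigma$, there is a table $(i,e)$. It has one cell for each assignment $x_e$ to the rows of $e$. The number of tables is $L\le k^2K\le s$.

The cluster $Q_i$ is *balanced* by $x$ if $\sum_ew_{i,e}(x_e)=0$ in $\Omega$. Define $F(w)=1$ if some $x$ balances at least $\xi K$ clusters.

**The reduction.** We use the squaring trick of [ALW14, ABDN18]. Regard $y_e=w_{i,e}(x_e)$ as an integer vector in $\{0,\dots,p-1\}^d$. The cluster is balanced exactly when some carry vector $z\in\{0,\dots,k^2\}^d$ satisfies
$$0=\Big\|\sum_ey_e-pz\Big\|^2=\sum_{e,f}\langle y_e,y_f\rangle-2p\sum_e\langle y_e,z\rangle+p^2\|z\|^2.\tag{8}$$

A *certificate* consists of $z$ together with claimed values of these inner products that make the right side zero. There are constantly many inner products, each a nonnegative integer of size $O(d)$. So there are at most $(k^2+1)^dd^{O(1)}$ certificates. The *state* of a cluster is a certificate or a blank. Since $(k^2+1)^d=M^{\log(k^2+1)/\log p}$, we can choose $p$ so that there are at most $m^{\xi/(2k)}$ states.

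Use $u$ variables for each row, one per coordinate. The first of them also holds a copy of the state of every cluster containing the row. The constraints are as follows.

- Any two copies of the same state agree.
- For all $i,e,f$, if the state of $Q_i$ is a certificate, then its claims about $\langle y_e,y_f\rangle$ and $\langle y_e,z\rangle$ are correct. The scope consists of all variables of the rows in $e\cup f$, so its size is at most $4\sigma u\le r$.
- At least $\xi K$ states are certificates. We use a threshold gadget and merge its variables into those of the rows, $O(1)$ per row.

By (8), this system is satisfiable if and only if $F(w)=1$. It has $uK\le\ell-r$ variables, each with $O(qm^{\xi/2})\le m/\ell$ values.

Say that tables $(i,e)$ and $(i',f)$ *conflict* if $e\cup f$ lies in some cluster. Each table conflicts with at most $k^4$ others. So $\chi=k^4+1$ colors suffice to give distinct conflicting tables different colors. Give each cell the color of its table.

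An edge bit of Lemma 3.3 reads at most one cell per table, and the tables it reads conflict with each other. A circuit for $\ell\text{-Clique}^r_m$ therefore gives a $\chi$-colored circuit for $F$ with at most $m^r\le2^s$ inputs.

**The planting.** Choose $x$ uniformly, and let $a_{i,e}$ be the cell $x_e$. Independently for each $i$, choose $(b_{i,e})_e$ uniformly subject to having sum zero.

For a set $E$ of tables, let $V(E)=\bigcup_{(i,e)\in E}e$. Say that $E$ *completes* a cluster if it contains all tables of that cluster, and let $n(E)$ be the number of completed clusters. Any proper subset of the planted values of a cluster is uniform. Hence $\beta(E)=M^{n(E)}$.

Call $E$ small if $|V(E)|\le(\sigma-\xi)K$. The first hypothesis of Lemma 4.2 holds because $K$ is large. By (7), every small $E$ has $n(E)\le\xi^2K$.

We claim that every critical $E=E_1\cup E_2$, with $E_1,E_2$ small, has $n(E)\le2\xi^2K$. If $\sigma=1/2$, then $|V(E)|\le(1-2\xi)K$ and (7) applies directly. If $\sigma=1$, each completed cluster lies inside $V(E_1)$ or inside $V(E_2)$. Otherwise, some pair in the cluster would contain a row outside $V(E_1)$ and a row outside $V(E_2)$, and its table would belong to neither $E_1$ nor $E_2$. Applying (7) twice proves the claim. Thus every critical $E$ satisfies
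$$\beta(E)\le M^{2\xi^2K}\le m^{10\xi\ell}\le2^s.\tag{9}$$

**Isolating sets.** For uniform $w$, a union bound gives $\Pr[F(w)=1]\le q^{uK}2^KM^{-\xi K}$. So every $Z$ with $n(Z)\le\xi^2K$ satisfies
$$\Pr[F^*(Z)=1]\le\beta(Z)\,q^{uK}2^KM^{-\xi K}\le(2q^u)^KM^{-\xi K/2}\le(2/m)^K.$$
There are at most $2^{k^2K}$ such sets. With probability at least $1/2$, the function $F^*$ vanishes on all of them, and we assume that it does.

Since $F^*(J)=1$, there is a minimal set on which $F^*$ equals $1$, and it is large.

Next, for each $i$ select one table $(i,e)$ with $i\in e$. The unselected tables complete no cluster, so $F^*$ vanishes on the set of unselected tables. Extend this set to a maximal $Z$ with $F^*(Z)=0$. In $w[Z]$, the assignment $x$ balances every cluster that $Z$ completes. Hence $Z$ contains fewer than $\xi K$ selected tables. It follows that $|V(J\setminus Z)|>(1-\xi)K$, so $J\setminus Z$ is large. This proves the second hypothesis.

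**The planted cells are spread out.** Let $E$ be critical, and let $|S|\le D=Bs^{h-1}$. Choose $v=\lceil(\sigma-\xi)K\rceil$ rows of $V(E)$. For each chosen row $j$, pick a table $(i,e)\in E$ with $j\in e$, and let $D_j$ be the number of its cells in $S$. No table is picked more than twice, so $\sum_jD_j\le2D$.

The event $a(E)\subseteq S$ confines each chosen $x_j$ to a fixed set of at most $D_j$ values. By independence and the inequality of arithmetic and geometric means,
$$\Pr[a(E)\subseteq S]\le\Big(\frac{2D}{vq^u}\Big)^v.$$
We have $2D/v=O(\ell^{h-2}\log^{h-1}m)\le\ell^{h-2}m^\xi$. The base is therefore at most $(m^{3\xi}/\Gamma)^u$. Also $(\sigma-2\xi)\ell\le uv\le\ell$ and $1\le\Gamma\le m$, so the probability is at most $m^{5\xi\ell}\Gamma^{-\sigma\ell}$. With (9), this proves the third hypothesis for $\delta=m^{15\xi\ell}\Gamma^{-\sigma\ell}$.

Finally, $4^{L+1}\le m^{\xi\ell}$. Lemma 4.2 gives at least $\min\{m^\ell,\Gamma^{\sigma\ell}m^{-16\xi\ell}\}\ge\Gamma^{\sigma\ell}m^{-\eta\ell}$ gates. ∎

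*Proof of Corollary 1.4.* Here $\sigma=1$ and $u\ge4h/\varepsilon^2$. Take $\eta=\varepsilon^2/4$. Since $m/\ell\ge m^\varepsilon$, the bound of Theorem 1.3 is at least
$$\Big(\frac m\ell\,m^{-\varepsilon^2/2}\Big)^\ell\ge\Big(\frac m\ell\Big)^{(1-\varepsilon/2)\ell}\ge\Big(\frac{\mathrm em}\ell\Big)^{(1-\varepsilon)\ell}\ge\binom m\ell^{1-\varepsilon}.\qquad∎$$

## 7 A Barrier One Layer Away

This section proves Theorem 1.5. Implicit constants may depend on $r$, and sets of fewer than $r$ vertices count as hypercliques.

### 7.1 Few Forbidden Sets Suffice

Put $\theta_r=1/2$, and put $\theta_{j-1}=\theta_j^2/2^{r+4}$ for $2\le j\le r$. Consider an $r$-uniform hypergraph on $[m]$ and vertex sets $U_1,\dots,U_R$.

A set $e$ with $1\le|e|\le r$ is *rejected* if $e\cup U_i$ fails to be a hyperclique for more than a $\theta_{|e|}$ fraction of the indices $i$. An inclusion-minimal rejected set is *forbidden*. Whatever the $U_i$ are, every non-edge is rejected and hence contains a forbidden set.

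**Lemma 7.1.** *There is $R=O(\log m)$, depending only on $m$ and $r$, such that the following holds. For every $0<p\le1/2$ and every hyperclique $I$, there are sets $U_1,\dots,U_R$ of total size $O(Rpm)$ such that*

1. *no subset of $I$ is rejected;*
2. *for every $j\le r$, each nonempty set $f$ lies in at most $p^{|f|-j}$ forbidden sets of size $j$.*

*Proof.* Put $\zeta=\theta_1/(2r)$. Let $Y$ contain each vertex independently with probability $p$, and let $\phi(T)$ be the probability that $T\cup Y$ is a hyperclique. Choose $T\subseteq I$ minimizing $\phi(T)(1-\zeta)^{-|T|}$. Comparing with the empty set, and considering the event $Y=\varnothing$, we get
$$(1-\zeta)^{|T|}\ge\phi(T)\ge(1-p)^m.$$
Hence $|T|\le2pm/\zeta$.

From now on, condition $Y$ on $T\cup Y$ being a hyperclique. Let $\mathcal A_f$ be the event that $f\cup T\cup Y$ is not a hyperclique. Put
$$\psi(f)=\Pr[\mathcal A_f]=1-\phi(T\cup f)/\phi(T).$$
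By the choice of $T$, every $f\subseteq I$ satisfies $\psi(f)\le1-(1-\zeta)^{|f|}\le\zeta|f|$.

Under the original product distribution, conditioning on $g\subseteq Y$ has the same effect as adding $g$ to $Y$. For the conditioned distribution and all sets $f,g$, this gives
$$\Pr[g\subseteq Y]\le p^{|g|},\qquad\Pr[g\subseteq Y\text{ and }\mathcal A_f]=p^{|g|}\big(\psi(f\cup g)-\psi(g)\big).\tag{10}$$

Let $U_i=T\cup Y_i$ for independent samples $Y_i$. We have $\mathbb E|Y_i|\le pm$ by (10). By the inequalities of Markov and Hoeffding, for a suitable $R=O(\log m)$ there is an outcome with two properties. The total size of the $U_i$ is $O(Rpm)$, and for all $|f|\le r$ the empirical frequency of $\mathcal A_f$ is within $\zeta$ of $\psi(f)$. Fix this outcome. The first claim follows from $(r+1)\zeta\le\theta_1$.

For the second claim, fix $j$. For nonempty $f$ with $|f|\le j$, let $\mu(f)$ be $p^{j-|f|}$ times the number of forbidden $j$-sets containing $f$. Choose $f$ maximizing this quantity, and suppose that $\mu=\mu(f)>1$. Then $|f|<j$.

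Let $e,e'$ range over the forbidden $j$-sets containing $f$. Each $e$ is rejected, while $f$ and $e\setminus f$ are not. Hence
$$\psi(f)\le2\theta_{j-1},\qquad\psi(e)-\psi(e\setminus f)\ge\theta_j-3\theta_{j-1}\ge\theta_j/2.$$
Let $\nu$ count the sets $e$ with $e\setminus f\subseteq Y$. By (10),
$$\mathbb E[\nu\mathbf 1_{\mathcal A_f}]\ge\mu\theta_j/2,\qquad\mathbb E[\nu^2]\le\sum_ep^{|e\setminus f|}\sum_{e'}p^{|e'\setminus e|}\le2^r\mu^2.$$
In the last step we grouped the sets $e'$ by the intersection $e\cap e'$. There are at most $2^r$ groups, and each contributes at most $\mu$ by maximality.

The Cauchy–Schwarz inequality now gives $\theta_j^2/4\le2^r\cdot2\theta_{j-1}=\theta_j^2/8$, a contradiction. ∎

### 7.2 Computing the Sparse Instance

We encode an instance of Hitting Set as a sequence of records of fixed width, each of which is blank or lists one set.

*Proof of Theorem 1.5.* Put $\alpha=r/(r+h-3)<1$, and let
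$$q=\lceil m^{1-\alpha}\rceil,\qquad p=r/q,\qquad t=pm=\Theta(m^\alpha).$$
For a partition of $[m]$ into $q$ parts, a *block* is a union of $r$ of the parts. Every $r$-set lies in some block.

**Choosing a partition.** Fix a hypergraph with an $\ell$-hyperclique $I$, and fix sets $U_i$ from Lemma 7.1. Assign the vertices to the parts independently and uniformly. A given block then contains each vertex independently with probability $p$. Let $\rho$ be the number of forbidden sets inside this block, and put $n=\lceil r\log m\rceil+1$.

For every set $V$ of at most $rn$ vertices and all large $m$,
$$\sum_{e\text{ forbidden}}p^{|e\setminus V|}\le rt+r(rn+1)^r\le2rt.$$
Indeed, by Lemma 7.1 there are at most $mp^{1-j}$ forbidden $j$-sets, so the sets disjoint from $V$ contribute at most $rt$. By the same lemma, each nonempty value of $e\cap V$ contributes at most $r$.

Expanding the $n$th moment one factor at a time gives $\mathbb E[\rho^n]\le(2rt)^n$. So $\Pr[\rho>4rt]\le2^{-n}\le m^{-r}/2$. With probability at least $1/2$, every block contains at most $4rt$ forbidden sets.

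There are fewer than $2^{m^r}$ hypergraphs. By a union bound, some fixed list of $m^r$ partitions contains a suitable partition for every hypergraph that has an $\ell$-hyperclique.

A *guess* consists of a partition from this list and sets $U_1,\dots,U_R$ obeying the size bound of Lemma 7.1. There are $2^{O(t\log^2m)}$ guesses.

**The procedure.** Given a guess, do the following for each block, starting with an empty list.

1. Find the first non-edge inside the block that contains no listed set. If there is none, output the list.
2. Determine which subsets of this non-edge are rejected, and append its first forbidden subset to the list.
3. If the list now has more than $4rt$ members, output a list containing only the empty set. Otherwise return to step 1.

Together with the bound $m-\ell$, the outputs for all blocks form an instance of $r$-Hitting Set. Padded with blank records, it has a fixed length
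$$N=O(q^rt\log m)\le m^{\alpha(h-2)+o(1)}.$$

If this instance is solvable, then no block output the empty set, and so every non-edge contains a listed set. The complement of a hitting set is then a hyperclique with at least $\ell$ vertices. Conversely, suppose that $I$ is an $\ell$-hyperclique and take the guess found above. No list overflows, and $[m]\setminus I$ meets every listed set. So the hypergraph has an $\ell$-hyperclique exactly when some guess gives a solvable instance.

**The circuit.** On one block, the procedure makes $O(tR)$ queries, each asking for the first non-edge, if any, in a specified family of $r$-sets. Such a query has at most $m^r$ answers, and each answer is described by a conjunction of literals. The possible runs therefore partition the inputs into $2^{O(t\log^2m)}$ subcubes. Hence every bit of the instance, and its negation, has both a DNF and a CNF of that size.

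For each guess, take the assumed circuit for Hitting Set. Replace each literal that feeds an OR gate by the terms of its DNF. Replace each literal that feeds an AND gate by the clauses of its CNF. This adds one layer. Finally, merge the OR output gates of all guesses into one. The result has depth $h$, and its number of gates is at most
$$2^{O(t\log^2m)}\cdot2^{N^{1/(h-2)+o(1)}}\le2^{m^{\alpha+o(1)}}.\qquad∎$$

## 8 Open Problems

When $\Lambda$ is constant, the function of Section 5 has only $N=O(\ell^{h-1})$ input bits, and our lower bound for it is already $2^{\Omega(N^{1/(h-1)})}$. To enlarge the range without improving the general record, one would need a hard subfunction with polynomially more input bits.

**Question 8.1.** Does the bound $m^{\Omega(\ell)}$ hold between $\ell=m^{r/(r+h-2)}$ and $\ell=m^{r/(r+h-3)-\varepsilon}$? In particular, do depth-three circuits for Clique need $2^{n^{2/3+\Omega(1)}}$ gates?

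Our two lower bounds also leave a gap between the larger range and the better exponent.

**Question 8.2.** Does Theorem 1.3 hold with $u=r$ and $\sigma=1$ for every $r\ge2$?
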